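\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\gen}[1]{\langle #1 \rangle}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pw}[1]{\mho^{(#1)}}

\begin{document}
\title[Control of powers]{Control of powers and the exponent of a Sylow
subgroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
D. Goldschmidt proved that a nonabelian Sylow $2$-subgroup of class $c$ in a
finite simple group has exponent at most $2^{c(c-1)}$, and he asked for the best
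possible bound. We show that it is $2^c$, using the classification of finite
simple groups. We also come close to this without the classification, and at all
primes. If a $p$-group of class at most $c = n(p-1)+1$ supports a saturated
fusion system with no nontrivial normal subgroup, then its exponent is less than
$2c\,p^{n+1}$. The exponent $p^{n+1}$ occurs, and the previous bound, due to
J. Lynd and S. Park, was $p^{nc}$. The proof has a parallel in the norm argument of
Glauberman and Lynd.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group, $p$ a prime, and $S$ a Sylow $p$-subgroup of $G$. Few
$p$-groups can occur as $S$ when $G$ is simple, and many of the known
restrictions come from conjugacy alone. One finds an abelian subgroup of $S$
that is \emph{strongly closed}, meaning that none of its elements has a
$G$-conjugate in $S$ outside it. For $p=2$, a theorem of Goldschmidt
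\cite{Goldschmidt1974} says that a simple group with a nontrivial subgroup of
this kind is $PSL_2(2^k)$, $Sz(2^k)$, or $PSU_3(2^k)$, or has elementary abelian
Sylow $2$-subgroups.

In his thesis \cite{Goldschmidt1969}, Goldschmidt related the exponent of $S$ to
its nilpotence class. He showed that if $G$ is simple, $p=2$, and $S$ has class
$c \geq 2$, then $Z(S)$ has exponent at most $2^{c-1}$. That bound is sharp. It
passes to each factor of the upper central series, and so $S$ has exponent at
most $2^{c(c-1)}$. Goldschmidt expected this second bound to be far from the
truth, and in 1973 he asked for the best possible one
\cite[Problem~4.24(a)]{Kourovka}.

The natural setting for the question is that of a \emph{saturated fusion system}
$\F$ over $S$. This is a category of injective homomorphisms between subgroups
of $S$, modeled on the conjugation maps in a finite group. Such a system has a
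largest normal subgroup $O_p(\F)$, which is trivial exactly when no nontrivial
abelian subgroup is strongly closed. Lynd and Park \cite{LyndPark2010} extended
Goldschmidt's work to this setting and to all primes. They proved that if
$O_p(\F)=1$ and $S$ has class at most $n(p-1)+1$, then $Z(S)$ has exponent at
most $p^n$, and hence $S$ has exponent at most $p^{n^2(p-1)+n}$. They too did not
expect the second bound to be sharp. We know of no later improvement of it.

Our first result replaces the quadratic function of $n$ by $n + O(\log n)$. It
needs only that the elements of order $p$ lie in the $c$-th term $Z_c(S)$ of the
upper central series, which is the case if $S$ has class at most $c$.

\begin{theorem}\label{T:main}
Let $\F$ be a saturated fusion system over a finite $p$-group $S$, and let
$c \geq 2$ be an integer such that $\Omega_1(S) \leq Z_c(S)$. Set
\[
n = \Bigl\lceil \frac{c-1}{p-1} \Bigr\rceil, \qquad
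\ell = \lceil \log_p c \rceil, \qquad
m = \begin{cases} n+\ell & \text{if $p$ is odd,}\\
n+\min\{n,\ell+1\} & \text{if $p=2$.}\end{cases}
\]
Then each element of order $p$ that is a $p^m$-th power in $S$ lies in
$O_p(\F)$. In particular, if $O_p(\F)=1$, then $S$ has exponent at most $p^m$.
\end{theorem}
\begin{proof}
This follows from Proposition~\ref{P:control} below.
\end{proof}

The proof does not use the classification of finite simple groups. We have
$p^m < c\,p^{n+1}$ when $p$ is odd and $2^m < 2c\,2^{n+1}$ when $p=2$. On the
other hand, for every $p$ and $n \geq 1$ there is a system with $O_p(\F)=1$ over a
group of class $n(p-1)+1$ and exponent $p^{n+1}$ (Example~\ref{E:sharp}). So
Theorem~\ref{T:main} is sharp for $n=1$. For $n \geq 2$ it leaves a gap of a
factor less than $2c$, which we have not been able to close for general fusion
systems. For the groups in Goldschmidt's problem, the classification closes it.

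\begin{theorem}\label{T:simple}
Let $G$ be a finite simple group with a nonabelian Sylow $2$-subgroup $T$ of
class $c$. Then $T$ has exponent at most $2^c$. For every $c \geq 2$, equality
holds for some $G$.
\end{theorem}
\begin{proof}
The bound follows from the classification of finite simple groups and
Propositions~\ref{P:alt}--\ref{P:sporadic}. Equality holds for the groups
$PSL_2(q)$ of Example~\ref{E:sharp}.
\end{proof}

The weak hypothesis in Theorem~\ref{T:main} also yields a finiteness theorem in
which the class does not appear. The following is proved in
Section~\ref{S:rank}.

\begin{theorem}\label{T:rank}
There is a function $f$ with the following property. Let $\F$ be a saturated
fusion system over a finite $p$-group $S$ with $O_p(\F)=1$. If every elementary
abelian normal subgroup of $S$ has order at most $p^r$, where $r \leq p-2$, then
$|S| \leq p^{f(r)}$.
\end{theorem}

Bounds of this kind were known in rank two, from the classification by D\'iaz,
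Ruiz, and Viruel \cite{DRV2007}, and for systems containing a pearl, from work of
Grazian \cite{Grazian2018}. The groups $PSL_p(q)$, with $q-1$ divisible by a high
power of $p$, show that $r = p-1$ cannot be allowed.

The method for Theorem~\ref{T:main} has a parallel in the \emph{norm argument} of
Glauberman \cite[Theorem~A1.4]{Glauberman1971}, as Glauberman and Lynd use it in
their work on centric linking systems \cite[\S3]{GlaubermanLynd2016}. There one
takes a weakly closed subgroup $J$ generated by offenders on an abelian $p$-group
$D$. The normalizer of $J$ controls the fixed points on $D$ because certain norm
maps vanish. For odd $p$ the vanishing rests on the identity
\begin{equation}\label{E:norm}
1 + t + \cdots + t^{p-1} = (t-1)^{p-1} + p\,u(t),
\qquad u \in \ZZ[t], \quad u(1) = 1.
\end{equation}
For a quadratic element $t$ acting on an elementary abelian group, both terms on
the right are zero.

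We apply \eqref{E:norm} in the other direction. If $t^p=1$, then the norm on the
left vanishes on $[D,t]$, whatever the exponent of $D$. Taking a $p$-th power in
$[D,t]$ then amounts to taking $p-1$ commutators with $t$. So we work
with all the elements of order $p$, and with the weakly closed subgroup
$\Omega = \Omega_1(S)$. A nonabelian form of this calculation shows that $\Omega$
centralizes every $p^n$-th power in $S$. From this we deduce that the normalizer
of $\Omega$ controls the fusion of suitable high powers.

Goldschmidt, and then Lynd and Park, already traded powers for commutators inside
the center of a self-centralizing subgroup $E$. Their argument is confined to
powers of central elements, because $Z(S)$ lies in every such $E$ while other
roots need not. We get around this by finding two centralizers, those of $\Omega$
and of a certain elementary abelian subgroup. They contain enough roots, and they
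lie in the subgroup $E$ at which control would first fail.

Section~\ref{S:fusion} lists the facts about fusion systems that are needed. The
norm calculations are in Section~\ref{S:norm}, and they are applied in
Section~\ref{S:control} to prove Theorem~\ref{T:main}. Sections~\ref{S:rank} and
\ref{S:simple} prove Theorems~\ref{T:rank} and \ref{T:simple}. The second of these
is a check of cases, which uses Theorem~\ref{T:main} only in class two.
Appendix~\ref{A:hall} contains a proof of the commutator congruence used in
Section~\ref{S:norm}.

\subsection*{Notation}
Groups are finite, and maps act on the right. We put $[X,Y;0]=X$ and
$[X,Y;k+1]=[[X,Y;k],Y]$. For a $p$-group $X$, the subgroup generated by the
elements of order $p$ is $\Omega_1(X)$, and the subgroup generated by the $p$-th
powers is $\mho^1(X)$. We write $\pw{k}$ for the $k$-fold iterate of $\mho^1$.
Thus $\pw{k}(X)$ is characteristic in $X$ and contains every $p^k$-th power. Also
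$\pw{j}(\pw{k}(X)) = \pw{j+k}(X)$, and $\pw{k}(Y) \leq \pw{k}(X)$ whenever
$Y \leq X$. The $2$-part of an integer $k$ is $k_2$.

\section{Strong closure in fusion systems}\label{S:fusion}

We refer to \cite[Part~I]{AKO2011} for the definition of a saturated fusion
system $\F$ over $S$. A subgroup $E \leq S$ is \emph{fully normalized} if
$|N_S(E)|$ is as large as possible among the $\F$-conjugates of $E$. Normal
subgroups of $S$ are fully normalized. A subgroup $W$ is \emph{strongly closed} if
$(W \cap P)^\varphi \leq W$ for every morphism $\varphi\colon P \to S$ in $\F$.
Conjugation by $s$ is denoted $c_s$.

\begin{lemma}\label{L:basic}
Let $\F$ be a saturated fusion system over $S$.
\begin{enumerate}
\item[(a)] If $E$ is fully normalized, then $\Aut_S(E)$ is a Sylow $p$-subgroup
of $\Aut_\F(E)$, and each $\gamma \in \Aut_\F(E)$ extends to a morphism in $\F$
defined on
\[
N_\gamma = \{s \in N_S(E) \mid \gamma^{-1}c_s\gamma \in \Aut_S(E)\}.
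\]
\item[(b)] Each morphism $P \to S$ in $\F$ is a composite of restrictions of
$\F$-automorphisms of fully normalized subgroups of order at least $|P|$.
\item[(c)] Every strongly closed abelian subgroup lies in $O_p(\F)$, and
$Z(O_p(\F))$ is strongly closed.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) is contained in the saturation axioms, and (b) is a weak form of the
Alperin--Goldschmidt fusion theorem \cite[Theorem~A.10]{BLO2003}. For (c), see
\cite[\S I.4]{AKO2011}, in particular Corollary~I.4.7.
\end{proof}

\begin{lemma}\label{L:invariant}
Let $X$ be a normal subgroup of $S$ and let $k \geq 0$. Then
$X \cap \pw{k}(C_S(X))$ is invariant under $\Aut_\F(X)$.
\end{lemma}
\begin{proof}
Let $\gamma \in \Aut_\F(X)$. Since $XC_S(X) \leq N_\gamma$,
Lemma~\ref{L:basic}(a) extends $\gamma$ to $XC_S(X)$. The extension maps $C_S(X)$
injectively into itself, and so it leaves $\pw{k}(C_S(X))$ invariant.
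\end{proof}

\section{Norms and powers}\label{S:norm}

No fusion is involved in this section. We begin with the abelian form of the norm
calculation.

\begin{lemma}\label{L:abelian}
Let $t$ be an automorphism of an abelian $p$-group $D$ with $t^p=1$. Then
$\mho^1([D,t]) = [D,t;p]$. If $D$ has rank at most $p-2$, then $[D,t]$ is
elementary abelian.
\end{lemma}
\begin{proof}
Write $D$ additively, and set $\tau = t-1$ and $M = D\tau$. Then $\tau$ is
nilpotent on $D$, so the element $u(t)$ of \eqref{E:norm} acts invertibly. The
left side of \eqref{E:norm} annihilates $M$, because $t^p=1$. Hence
$pM = M\tau^{p-1}$, which is the first assertion.

If $D$ has rank at most $p-2$, then $M/pM$ has dimension at most $p-2$, and so
$M\tau^{p-2} \leq pM$. Therefore $pM = M\tau^{p-1} \leq (pM)\tau$, and $pM=0$.
\end{proof}

For nonabelian groups, the part of \eqref{E:norm} is played by a congruence that
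goes back to P.~Hall. For normal subgroups $X$ and $Y$ of a $p$-group,
\begin{align}
[\mho^1(X),Y] &\leq \mho^1([X,Y])\,[Y,X;p], \text{ and} \label{E:hall1}\\
\mho^1([X,Y]) &\leq [\mho^1(X),Y]\,[Y,X;p]. \label{E:hall2}
\end{align}
This is Lemma~\ref{L:hall}. We also use Hall's theorem that a $p$-group of class
less than $p$ that is generated by elements of order $p$ has exponent $p$
\cite[III.10.2, III.10.5]{Huppert1967}. Estimates like those in the next lemma go
back to Easterfield \cite{Easterfield1940}.

\begin{lemma}\label{L:linear}
Let $S$ be a $p$-group, and let $X$ be a normal subgroup generated by elements of
order $p$. Set $X_i = [X,S;i]$. Then for all $i,k \geq 0$,
\begin{enumerate}
\item[(a)] $\mho^1(X_i) \leq X_{i+p-1}$; and
\item[(b)] $[X_i, \pw{k}(S)] \leq X_{i+1+k(p-1)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $X/X_{p-1}$ has class less than $p$ and is generated by elements of
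order at most $p$. This gives (a) for $i=0$. If (a) holds for $i$, then by
\eqref{E:hall2},
\[
\mho^1(X_{i+1}) = \mho^1([X_i,S]) \leq [\mho^1(X_i),S]\,[X_{i+1},X_i;p-1]
\leq X_{i+p}.
\]
So (a) holds for all $i$.

Part (b) is clear for $k=0$. Assume it for $k$ and all $i$, and set
$P = \pw{k}(S)$ and $b = 1+k(p-1)$. By \eqref{E:hall1} and (a),
\[
[X_i,\mho^1(P)] \leq \mho^1([X_i,P])\,[X_i,P;p] \leq X_{i+b+p-1}X_{i+pb}.
\]
Since $pb \geq b+p-1$, this is (b) for $k+1$.
\end{proof}

On a normal subgroup of small exponent, powers act trivially much sooner.

\begin{lemma}\label{L:log}
Let $S$ be a $p$-group, let $Y$ be a normal subgroup contained in $Z_c(S)$, and
assume $p^\ell \geq c$. Then
\begin{enumerate}
\item[(a)] $[Y,\pw{\ell}(S)] \leq \mho^1(Y)$; and
\item[(b)] $[Y,\pw{\ell+1}(S)] \leq \pw{2}(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), pass to $S/\mho^1(Y)$ and assume $\mho^1(Y)=1$. Then \eqref{E:hall1}
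gives $[N,\mho^1(P)] \leq [N,P;p]$ whenever $N$ and $P$ are normal in $S$ and
$N \leq Y$. By induction on $k$, we have $[N,\pw{k}(S)] \leq [N,S;p^k]$ for all
such $N$. Now take $N=Y$ and $k=\ell$, and use $[Y,S;c]=1$.

For (b), set $P = \pw{\ell}(S)$. Part (a) applies to every normal subgroup of $S$
contained in $Y$, so $[Y,P;p] \leq \pw{p}(Y) \leq \pw{2}(Y)$. Also
$\mho^1([Y,P]) \leq \pw{2}(Y)$. Now (b) follows from \eqref{E:hall1}.
\end{proof}

The next lemma provides the elementary abelian subgroup mentioned in the
introduction. Its proof is modeled on arguments with powerful $p$-groups
\cite{LubotzkyMann1987}. The point is that the group $A$ need not act on $S$.

\begin{lemma}\label{L:X}
Let $S$ be a $p$-group, set $\Omega = \Omega_1(S)$, and assume that
$\Omega \leq Z_c(S)$ and $p^\ell \geq c$. Set $a = \ell$ if $p$ is odd, and
$a = \ell+1$ if $p=2$. Let $A$ be a subgroup of $\Aut(\Omega)$ containing
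$\Aut_S(\Omega)$. Let $X$ be the smallest $A$-invariant subgroup of $\Omega$ that
contains $\Omega_1(Z(\Omega))$ and $\Omega_1(\pw{a}(S))$. Then $X$ is an elementary
abelian normal subgroup of $S$, and $\pw{\ell}(S)$ centralizes $X$.
\end{lemma}
\begin{proof}
The subgroup $X$ is normal in $S$ and is generated by elements of order $p$. Set
$e=1$ if $p$ is odd, and $e=2$ if $p=2$. Let $X^*$ be the preimage in $X$ of the
center of $X/\pw{e}(X)$. Then $X^*$ is characteristic in $X$, and so it is
$A$-invariant. It contains $\Omega_1(Z(\Omega))$. It contains
$\Omega_1(\pw{a}(S))$ as well, since $[X,\pw{a}(S)] \leq \pw{e}(X)$ by
Lemma~\ref{L:log}. Hence $X^*=X$.

Now apply Lemma~\ref{L:linear}(a) with $X$ in the role of $S$. Since
$e(p-1) \geq 2$,
\[
[X,X] \leq \pw{e}(X) \leq [X,X;e(p-1)] \leq [X,X,X].
\]
As $X$ is nilpotent, $[X,X]=1$. So $X$ is elementary abelian, and the last
assertion follows from Lemma~\ref{L:log}(a).
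\end{proof}

\section{Control by the normalizer of $\Omega_1(S)$}\label{S:control}

In this section, $\F$ is a saturated fusion system over $S$, and we set
\[
\Omega = \Omega_1(S), \qquad Z = \Omega_1(Z(\Omega)), \qquad C = C_S(\Omega).
\]
The first lemma describes what happens when the normalizer of $\Omega$ fails to
control the fusion of a subgroup of $Z$. It is proved by the usual combination of
the fusion theorem with a Frattini argument, as in \cite{LyndPark2010}.

\begin{lemma}\label{L:failure}
Let $W$ be a subgroup of $Z$ that is invariant under $\Aut_\F(\Omega)$ but is not
strongly closed. Then there is a subgroup $E \leq S$ containing $W$ such that
$V = \gen{W^\alpha \mid \alpha \in \Aut_\F(E)}$ satisfies the following:
\begin{enumerate}
\item[(a)] each normal subgroup of $S$ that centralizes $V$ is contained in $E$;
and
\item[(b)] $\Omega$ does not centralize $V$.
\end{enumerate}
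\end{lemma}
\begin{proof}
Call a morphism $\varphi\colon P \to S$ in $\F$ \emph{bad} if
$(W \cap P)^\varphi \nleq W$. There is a bad morphism by assumption, and we choose
one with $|P|$ as large as possible. In a decomposition of it as in
Lemma~\ref{L:basic}(b), one of the automorphisms must be bad. So there are a fully
normalized subgroup $E$ and a bad $\alpha \in \Aut_\F(E)$ such that
\begin{equation}\label{E:maximal}
\text{no bad morphism is defined on a subgroup of order greater than $|E|$.}
\end{equation}

Set $\Gamma = \Aut_\F(E)$, and for now let $V$ be generated by the
$\Gamma$-conjugates of $W \cap E$. Set $\Gamma_0 = C_\Gamma(V)$ and
$R = N_S(E) \cap C_S(V)$. Then $\Gamma_0$ is normal in $\Gamma$, and
$\Aut_R(E) = \Aut_S(E) \cap \Gamma_0$ is a Sylow $p$-subgroup of $\Gamma_0$. By the
Frattini argument, $\alpha = \beta\gamma$, where $\beta \in \Gamma_0$ and $\gamma$
normalizes $\Aut_R(E)$. As $\gamma$ agrees with $\alpha$ on $W \cap E$, it is bad.
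By Lemma~\ref{L:basic}(a) it extends to $RE$, and the extension is bad as well.
Thus $R \leq E$ by \eqref{E:maximal}.

Let $N$ be a normal subgroup of $S$ that centralizes $V$. Then
$N_{NE}(E) = N_N(E)E \leq RE = E$. Since $NE$ is a $p$-group, $NE=E$. This proves
(a).

The group $V$ is generated by elements of order $p$, so it lies in $\Omega$ and is
centralized by $W$. Also $W$ is normal in $S$, being invariant under
$\Aut_S(\Omega)$. Hence $W \leq E$ by (a), and $V$ is the subgroup in the
statement.

Finally, suppose that $\Omega$ centralizes $V$. Then $\Omega \leq E$ by (a), and so
$\Omega = \Omega_1(E)$. Thus $\alpha$ restricts to an element of $\Aut_\F(\Omega)$,
and $W^\alpha = W$. This is a contradiction, since $\alpha$ is bad.
\end{proof}

\begin{proposition}\label{P:control}
Assume that $\Omega \leq Z_c(S)$, that $n(p-1)+1 \geq c$, and that $p^\ell \geq c$.
Set $a=\ell$ if $p$ is odd, and $a = \ell+1$ if $p=2$. Then
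\begin{enumerate}
\item[(a)] $\Omega_1(\pw{2n}(S)) \leq O_p(\F)$; and
\item[(b)] $\Omega_1(\pw{n+a}(S)) \leq O_p(\F)$.
\end{enumerate}
\end{proposition}
\begin{proof}
By Lemma~\ref{L:linear}(b), we have
$[\Omega,\pw{n}(S)] \leq [\Omega,S;1+n(p-1)] = 1$. That is,
\begin{equation}\label{E:central}
\pw{n}(S) \leq C.
\end{equation}
In particular, every element of order $p$ in $\pw{n}(S)$ lies in $Z$. In each part
we find a strongly closed subgroup $W$ of $Z$ containing the given subgroup. This
suffices by Lemma~\ref{L:basic}(c).

\smallskip
\noindent
\textbf{Proof of (a).} Set $W = Z \cap \pw{n}(C)$. Then $W$ contains
$\Omega_1(\pw{2n}(S))$ by \eqref{E:central}, and it is invariant under
$\Aut_\F(\Omega)$ by Lemma~\ref{L:invariant}. Suppose that $W$ is not strongly
closed, and take $E$ and $V$ from Lemma~\ref{L:failure}. As $V \leq \Omega$, part
(a) of that lemma gives $C \leq E$. So $W$ lies in the characteristic subgroup
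$\pw{n}(E)$ of $E$, and therefore so does $V$. Then $V \leq \pw{n}(S) \leq C$ by
\eqref{E:central}, contrary to Lemma~\ref{L:failure}(b).

\smallskip
\noindent
\textbf{Proof of (b).} Let $X$ be the subgroup of Lemma~\ref{L:X} for
$A = \Aut_\F(\Omega)$. Set $Q = C_S(X)$ and
\[
W = Z \cap \pw{a}(C) \cap \pw{n}(Q).
\]
By Lemma~\ref{L:X}, we have $\pw{a}(S) \leq \pw{\ell}(S) \leq Q$. Together with
\eqref{E:central}, this shows that $\pw{n+a}(S)$ lies in both $\pw{a}(C)$ and
$\pw{n}(Q)$. Hence $\Omega_1(\pw{n+a}(S)) \leq W$.

Each element of $A$ restricts to an element of $\Aut_\F(X)$. By
Lemma~\ref{L:invariant}, both $\Omega \cap \pw{a}(C)$ and $X \cap \pw{n}(Q)$ are
therefore $A$-invariant. Since $Z \leq X \leq \Omega$, the subgroup $W$ is
$A$-invariant.

Suppose that $W$ is not strongly closed, and take $E$ and $V$ from
Lemma~\ref{L:failure}. As before, $C \leq E$. Hence $W \leq \pw{a}(E)$, and so
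$V \leq \pw{a}(E) \leq \pw{a}(S)$. Since $V$ is generated by elements of order $p$,
\[
V \leq \Omega_1(\pw{a}(S)) \leq X.
\]
Thus the normal subgroup $Q$ of $S$ centralizes $V$, and $Q \leq E$ by
Lemma~\ref{L:failure}(a). It follows that $W \leq \pw{n}(E)$, and so
$V \leq \pw{n}(E) \leq C$ by \eqref{E:central}. Again this contradicts
Lemma~\ref{L:failure}(b).
\end{proof}

\begin{example}\label{E:sharp}
Fix $n \geq 1$. Assume first that $p=2$, and choose a prime $q$ with
$(q^2-1)_2 = 2^{n+3}$. A Sylow $2$-subgroup of the simple group $PSL_2(q)$ is
dihedral, of class $n+1$ and exponent $2^{n+1}$. It is generated by involutions,
and these are all conjugate in $PSL_2(q)$. So $O_2(\F)=1$ for its fusion system.

Now let $p$ be odd, and choose a prime $q$ such that $p^n$ is the exact power of
$p$ dividing $q-1$. Let $S$ be a monomial Sylow $p$-subgroup of $SL_{p+1}(q)$ that
fixes the last coordinate line. Then $S \cong C_{p^n} \wr C_p$ has class $n(p-1)+1$
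and exponent $p^{n+1}$, and its center is cyclic. A nontrivial strongly closed
subgroup $W$ is normal in $S$, so it contains $\diag(\omega,\dots,\omega,1)$, where
$\omega$ has order $p$. Permuting the entries and taking products, we see that $W$
contains all diagonal elements of order $p$. One of these is
$\diag(1,\omega,\dots,\omega^{p-1},1)$, which is conjugate to the matrix of a
$p$-cycle. So $W$ is not abelian, and again $O_p(\F)=1$.
\end{example}

\begin{remark}
We expect that $p^{n+1}$ is the correct bound for all saturated fusion systems
with $O_p(\F)=1$. The main loss in the proof above comes from the exponent of
$S/C_S(X)$, for which we have only the bound $p^\ell$.
\end{remark}

\section{The case of small rank}\label{S:rank}

\begin{proof}[Proof of Theorem~\ref{T:rank}]
We may assume that $S \neq 1$. Set $\Omega = \Omega_1(S)$, and let $B$ be maximal
among the abelian normal subgroups of $S$. Then $C_S(B)=B$, and $B$ has rank at
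most $r$.

By Lemma~\ref{L:abelian}, each element of order $p$ in $S$ centralizes
$B/\Omega_1(B)$. Hence $[B,\Omega] \leq \Omega_1(B)$, and $\Omega$ centralizes
$\mho^1(B)$. Each $x \in \Omega$ defines a homomorphism $b \mapsto [b,x]$ from $B$
to $\Omega_1(B)$, and this homomorphism determines $x$ modulo $D = \Omega \cap B$.
Therefore
\[
|\Omega : D| \leq |\Hom(B,\Omega_1(B))| \leq p^{r^2}.
\]

Set $k = |\Omega : \mho^1(D)|$, so that $1 < k \leq p^{r^2+r}$. As $\mho^1(D)$ is
central in $\Omega$, the transfer to it is the map $x \mapsto x^k$. This
homomorphism is trivial on the elements of order $p$, and so on $\Omega$. Thus $D$
has exponent at most $k$, and $|\Omega| \leq p^c$ with $c = r^2 + r(r^2+r)$.

It follows that $\Omega \leq Z_c(S)$. By Proposition~\ref{P:control}(a) with $n=c$,
the exponent of $S$ is at most $p^{2c}$. Hence $|B| \leq p^{2cr}$. Since $S/B$
embeds in $\Aut(B)$, we obtain $|S| \leq |B|^{r+1} \leq p^{2cr(r+1)}$.
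\end{proof}

\section{Simple groups}\label{S:simple}

In this section, $G$ is a finite simple group with a nonabelian Sylow $2$-subgroup
$T$ of class $c$. Every $2$-subgroup of a section of $G$ then has class at most
$c$. For the standard facts about groups of Lie type used below, see
\cite{GLS1998} and \cite{CarterFong1964}.

\begin{lemma}\label{L:easy}
The following hold.
\begin{enumerate}
\item[(a)] If $T$ is generated by subgroups $H$ with $H/[H,H]$ elementary abelian,
then $T$ has exponent at most $2^c$.
\item[(b)] If a $2$-element $w$ normalizes an abelian $2$-subgroup $A$ of some
section of $G$, and $[A,w;k] \neq 1$, then $c \geq k+1$. In particular, $c \geq 5$
if $A$ is elementary abelian and $w$ induces an automorphism of order $8$ on $A$.
\item[(c)] If $T$ has exponent at most $8$, then it has exponent at most $2^c$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (a), the group $T/[T,T]$ is elementary abelian. So is each of the $c$ factors of
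the lower central series, being a quotient of a tensor power of $T/[T,T]$. The
first assertion of (b) is clear, and the second holds because
$(w-1)^4 = w^4-1 \neq 0$ on $A$.

For (c), we may assume that $c=2$. If $T$ has no nontrivial strongly closed abelian
subgroup, then $T$ has exponent at most $4$ by Theorem~\ref{T:main}. Otherwise $G$
is $Sz(2^k)$ or $PSU_3(2^k)$, by the theorem of Goldschmidt quoted in the
introduction, and again $T$ has exponent $4$.
\end{proof}

\begin{proposition}\label{P:alt}
Suppose that $G$ is an alternating group, or a group of Lie type in characteristic
$2$ other than $G_2(2)'$ and ${}^2F_4(2)'$. Then $T$ has exponent at most $2^c$.
\end{proposition}
\begin{proof}
A Sylow $2$-subgroup of $S_k$ has the form $BP$, where $B$ is generated by
$\lfloor k/2 \rfloor$ disjoint transpositions. Here $P$ is a Sylow $2$-subgroup of
$S_{\lfloor k/2 \rfloor}$ permuting these pairs, and it consists of even
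permutations. As $P$ is generated by involutions, so is the Sylow $2$-subgroup
$(B \cap A_k)P$ of $A_k$. This also covers $Sp_4(2)' \cong A_6$.

In the remaining cases $T$ is generated by root subgroups. Each of these is
elementary abelian, or is isomorphic to a Sylow $2$-subgroup of $SU_3(2^k)$, or to
one of $Sz(2^k)$ with $k \geq 3$. All of them have elementary abelian commutator
quotient. Now apply Lemma~\ref{L:easy}(a).
\end{proof}

We turn to odd characteristic, which includes $G_2(2)' \cong PSU_3(3)$. Let $q$ be
an odd prime power. Choose $\delta = \pm 1$ with $q \equiv \delta \pmod 4$, and set
$2^s = (q-\delta)_2$. Thus $s \geq 2$. For $i \geq 1$,
\begin{equation}\label{E:orders}
\text{$q$ and $-q$ have order $2^i$ modulo $2^{s+i}$, and
$-1 \notin \gen{q}$ modulo $2^{s+i}$.}
\end{equation}

\begin{lemma}\label{L:upper}
Suppose that $G$ is $PSL_N(q)$, $PSU_N(q)$, or $PSp_N(q)$ with $N \leq 2^{b+1}$, or
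that $G$ is $P\Omega_N^\epsilon(q)$ with $N \leq 2^{b+2}$, where $b \geq 0$. Then
$T$ has exponent at most $2^{s+b}$.
\end{lemma}
\begin{proof}
Lift an element of $T$ to a $2$-element $x$ of the corresponding matrix group. We
may assume that $x$ has order $2^{s+i}$ with $i > b$. Then $x$ is semisimple and
has an eigenvalue of that order. The eigenvalues are permuted by
$\lambda \mapsto \lambda^{q}$, or by $\lambda \mapsto \lambda^{-q}$ in the unitary
case. In the orthogonal case they are also permuted by inversion. By
\eqref{E:orders}, at least $2^i$ of them have order $2^{s+i}$, and at least
$2^{i+1}$ do in the orthogonal case. Hence $i=b+1$, and all the eigenvalues have
order $2^{s+b+1}$. So $x^{2^{s+b}}=-1$, which is trivial in $G$.
\end{proof}

\begin{lemma}\label{L:lower}
Let $r$ be a power of $2$. A Sylow $2$-subgroup of $Sp_{2r}(q)$ has class at least
$rs$. Sylow $2$-subgroups of $PSp_{2r}(q)$ and of $\Omega_{2r+1}(q)$ have class at
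least $rs-1$.
\end{lemma}
\begin{proof}
We have $SL_2(q) \wr S_r \leq Sp_{2r}(q)$ and
$O_2^\delta(q) \wr S_r \leq SO_{2r+1}(q)$. Each of $SL_2(q)$ and $O_2^\delta(q)$
contains a cyclic subgroup of order $2^s$ that is inverted by a $2$-element. So
each wreath product contains $A = \gen{a_1} \times \cdots \times \gen{a_r}$, with
$|a_i| = 2^s$, and a $2$-element $w$ such that $a_i^w = a_{i+1}$ for $i<r$ and
$a_r^w = a_1^{-1}$. As a $\gen{w}$-module, $A \cong \ZZ[\zeta]/(2^s)$, where $\zeta$
is a primitive $2r$-th root of unity. Since $(2) = (\zeta-1)^r$, this module is
uniserial of length $rs$. Thus $[A,w;rs-1] \neq 1$, which gives the first
assertion.

The image of $A$ in $PSp_{2r}(q)$ is uniserial of length $rs-1$. In the orthogonal
case, the spinor norm is nontrivial on $A$. After multiplying $w$ by an element of
$A$, we may therefore assume that $w \in \Omega_{2r+1}(q)$. Then
$A \cap \Omega_{2r+1}(q)$ is a submodule of length $rs-1$. The second assertion
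follows.
\end{proof}

\begin{proposition}\label{P:odd}
If $G$ is of Lie type in odd characteristic, then $T$ has exponent at most $2^c$.
\end{proposition}
\begin{proof}
The groups ${}^2G_2(q)$ have abelian Sylow $2$-subgroups, so they do not occur.

\medskip
\noindent
\textbf{Case 1:} $G$ is $PSL_N(q)$, $PSU_N(q)$, or $PSp_N(q)$.

\smallskip
If $N=2$, then $T$ is dihedral and Lemma~\ref{L:easy}(a) applies. Otherwise choose
$b \geq 1$ with $2^b < N \leq 2^{b+1}$. By Lemma~\ref{L:upper}, it suffices to show
that $c \geq s+b$. If $N=3$, then $T$ is $C_{2^s} \wr C_2$ or is semidihedral of
order $2^{s+2}$, and $c = s+1$. If $N=4$, then $G$ contains $PSp_4(q)$, and
$c \geq 2s-1 \geq s+1$ by Lemma~\ref{L:lower}. If $N \geq 5$, then $b \geq 2$. The
matrix group contains a copy of $Sp_{2^b}(q)$ that fixes a nonzero vector, and so
this copy embeds in $G$. Hence $c \geq 2^{b-1}s \geq s+b$.

\medskip
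\noindent
\textbf{Case 2:} $G = P\Omega_N^\epsilon(q)$ with $N \geq 7$.

\smallskip
Choose $b \geq 1$ with $2^{b+1} < N \leq 2^{b+2}$. Then $G$ contains
$\Omega_{2r+1}(q)$ for $r = 2^b$. So $c \geq 2^bs-1 \geq s+b$ by
Lemma~\ref{L:lower}, and Lemma~\ref{L:upper} applies.

\medskip
\noindent
\textbf{Case 3:} $G$ is $G_2(q)$ or ${}^3D_4(q)$.

\smallskip
The first group has odd index in the second, so we may assume that $G = G_2(q)$.
Then $SL_3(q) \leq G \leq \Omega_7(q)$. The first inclusion gives $c \geq s+1$, as
in Case 1. By the second and Lemma~\ref{L:upper}, the exponent of $T$ is at most
$2^{s+1}$.

\medskip
\noindent
\textbf{Case 4:} $G$ is $F_4(q)$, $E_6(q)$, ${}^2E_6(q)$, $E_7(q)$, or $E_8(q)$.

\smallskip
Here $G$ contains $F_4(q)$, and so it contains $\mathrm{Spin}_9(q)$. By
Lemma~\ref{L:lower}, we have $c \geq 4s-1 \geq s+4$. Embed $G$ in the fixed points
of a Frobenius map $F$ on the adjoint algebraic group. Each $x \in T$ is
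semisimple, and so lies in an $F$-stable maximal torus. On the character lattice of
this torus, $F$ acts as $q\phi$ with $\phi$ of finite order $k$. Hence
$x^{q^k-1}=1$. The lattice has rank at most $8$, so $k_2 \leq 16$. By
\eqref{E:orders}, the order of $x$ is at most $2^{s+4} \leq 2^c$.
\end{proof}

\begin{proposition}\label{P:sporadic}
If $G$ is sporadic or is ${}^2F_4(2)'$, then $T$ has exponent at most $2^c$.
\end{proposition}
\begin{proof}
Element orders and subgroups are taken from \cite{Atlas1985}. By
Lemma~\ref{L:easy}(c), we need only consider groups with elements of order $16$.
The exponent of $T$ is $32$ for the Baby Monster and the Monster. It is $16$ for
\[
Co_1,\ Co_2,\ Fi_{22},\ Fi_{23},\ Fi_{24}',\ J_4,\ Ru,\ O'N,\ {}^2F_4(2)',
\]
and it is at most $8$ in all other cases.

The first seven groups in this list contain, respectively,
\[
2^{11}.M_{24},\ 2^{10}.M_{22},\ 2^{10}.M_{22},\ 2^{11}.M_{23},\
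2^{11}.M_{24},\ 2^{11}.M_{24},\ 2^6.PSU_3(3).
\]
In each of these, the simple quotient has an element of order $8$ and acts
faithfully on the elementary abelian normal subgroup. So $c \geq 5$ by
Lemma~\ref{L:easy}(b). The Baby Monster and the Monster involve $Fi_{23}$, and so
$c \geq 5$ for them too. The group $O'N$ contains $PSL_2(31)$, whose Sylow
$2$-subgroups have class $4$.

Finally, ${}^2F_4(2)'$ has an involution centralizer $H$ such that $H/O_2(H)$ is a
Frobenius group of order $20$ and an element of order $5$ acts nontrivially on
$O_2(H)$ \cite{Parrott1972}. Let $A$ be the Frattini quotient of $O_2(H)$. After
extending scalars, an element $w$ of order $4$ in $H/O_2(H)$ permutes regularly the
four nontrivial eigenspaces on $A$ of an element of order $5$. Hence
$[A,w;3] \neq 1$, and $c \geq 4$ by Lemma~\ref{L:easy}(b).
\end{proof}

\appendix
\section{Commutators and $p$-th powers}\label{A:hall}

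The following lemma is a special case of \cite[Theorem~2.4]{FGJ2008}. We include a
proof, starting from the Hall--Petrescu formula \cite[III.9.4]{Huppert1967}. That
formula implies that if $H = \gen{x,y}$, then
\begin{equation}\label{E:petrescu}
(xy)^p \equiv x^py^p \pmod{\mho^1([H,H])\,[H,H;p-1]}.
\end{equation}

\begin{lemma}\label{L:hall}
Let $X$ and $Y$ be normal subgroups of a $p$-group. Then \eqref{E:hall1} and
\eqref{E:hall2} hold.
\end{lemma}
\begin{proof}
Set $L = [X,Y]$, so that $L \leq X \cap Y$ and $[L,X;p-1] = [Y,X;p]$. Let $x \in X$
and $y \in Y$, and set $v = [x,y]$ and $H = \gen{x,v}$. Then $H \leq X$ and
$[H,H] \leq [L,X]$, and so $[H,H;p-1] \leq [Y,X;p]$. Since $(x^p)^y = (xv)^p$,
\eqref{E:petrescu} gives
\begin{equation}\label{E:elementwise}
[x^p,y] \equiv [x,y]^p \pmod{\mho^1([L,X])\,[Y,X;p]}.
\end{equation}
Thus each $x^p$ commutes with each $y$ modulo $\mho^1(L)[Y,X;p]$. This proves
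\eqref{E:hall1}.

We prove \eqref{E:hall2} by induction on $|L|$. Passing to a quotient, we may
assume that $[\mho^1(X),Y][Y,X;p]=1$, and we must show that $\mho^1(L)=1$. If
$L \neq 1$, then $[X,L] < L$. By induction, applied to $X$ and $L$,
\[
\mho^1([X,L]) \leq [\mho^1(X),L]\,[L,X;p] = 1.
\]
By \eqref{E:elementwise}, the generators $[x,y]$ of $L$ have order at most $p$.
Moreover $[L,L;p-1] \leq [L,X;p-1] = 1$, so $L$ has class less than $p$. Hence $L$
has exponent $p$.
\end{proof}

\end{document}
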